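\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\F{\mathbb F}
\def\bA{\mathbb A_{\inf}}\def\bM{\mathbb M}
\def\CA{\mathcal A}\def\CC{\mathcal C}\def\CF{\mathcal F}\def\CG{\mathcal G}
\def\CO{\mathcal O}\def\CP{\mathcal P}\def\CQ{\mathcal Q}
\def\fX{\mathfrak X}\def\fY{\mathfrak Y}\def\fU{\mathfrak U}
\def\txi{\widetilde\xi}\def\ho{\widehat\otimes}\def\hs{\widehat\bigoplus}
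\def\Le{L\eta_\mu}\def\prism{\Delta}\def\et{\text{\rm\'et}}\def\pr{\mathrm{pr}}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}
\title[$A_{\inf}$-cohomology of complexes of crystals]
{The $A_{\inf}$-cohomology of a complex of prismatic crystals over a perfectoid base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a smooth or polystable $p$-adic formal scheme over an affinoid perfectoid base
containing all $p$-power roots of unity, we compute $A_{\inf}$-cohomology with coefficients
in any complex $\CF$ of prismatic crystals of finite Tor dimension. Over an algebraically
closed field it is the prismatic cohomology of $\Le\CF$. Over a general base one first
tensors $\CF$ with the $v$-cohomology of $\bA$ on the base. This correction disappears for
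flat crystals, but not in general. The proof extends Tate's normalized traces to the
derived sections of $\bA$ on a toric tower.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The $A_{\inf}$-cohomology of \cite{BMS} is built from the generic fiber of a $p$-adic formal
scheme by means of the d\'ecalage functor $\Le$, and it agrees with prismatic cohomology
\cite[\S17]{BS}. T.~Tsuji \cite[Theorem 0.1]{Ts} proved a version with coefficients. It concerns
a smooth formal scheme over the ring of integers of a perfectoid field, a locally finite free
prismatic crystal, and the relative Breuil--Kisin--Fargues module attached to it in \cite{MT}.
Since $\Le$ is not exact, that statement is false for complexes of crystals. We give the
formula which holds for complexes, and we prove it over a general perfectoid base and in the
presence of semistable singularities.

Let $S_\eta=\Spa(S[\frac1p],S)$ be any affinoid perfectoid space over $\Q_p^{\rm cyc}$, and put
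$A=W(S^\flat)$. Fix a compatible system $\varepsilon\in S^\flat$ of primitive $p$-power roots of
unity, and put
\[
t=\varepsilon-1,\quad q=[\varepsilon],\quad \mu=q-1,\quad \mu_r=\varphi^{-r}(\mu),\quad
\txi=\varphi(\mu)/\mu .
\]
As in \cite{Ts}, we identify $A/\txi$ with $S$ through $\theta\circ\varphi^{-1}$. Put
\[
\CA=R\Gamma_v(S_\eta,\bA).
\]
We have $H^0(\CA)=A$, and the higher cohomology of $\CA$ is almost zero. We have $\CA=A$ if
$S_\eta$ is strictly totally disconnected, for instance if $S=\CO_C$ with $C$ algebraically closed.

Let $\fX$ be a polystable log formal scheme over $S$ (Definition \ref{def:polystable}), with generic
fiber $X$. Smooth formal schemes with the trivial log structure and semistable formal schemes
are examples. By a \emph{crystal} we mean a crystal of derived complete complexes on the (log)
prismatic site $(\fX/A)_\prism$. It has \emph{finite Tor dimension} if its Tor amplitude is
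locally bounded below; this holds for perfect complexes and for flat crystals of any rank.
Such a crystal $\CF$ defines a complex $\bM(\CF)$ of $\bA$-modules on $X_v$. We write $u$ and $\nu$
for the projections to $\fX_\et$ from the prismatic site and from $X_v$, and we put
$A\Omega_\fX(\bM(\CF))=\Le R\nu_*\bM(\CF)$. On the prismatic side, $\Le$ is applied prism by prism
(Definition \ref{def:Ru}).

\begin{theorem}\label{thm:main}
For every crystal $\CF$ of finite Tor dimension on $(\fX/A)_\prism$, there is a canonical
isomorphism in $D(\fX_\et,A)$
\[
Ru_*\Le(\CF\ho_A\CA)\xrightarrow{\ \cong\ }A\Omega_\fX(\bM(\CF)).
\]
It is an isomorphism of lax symmetric monoidal functors of $\CF$, and it is functorial in $\fX$
and $S$. For smooth $\fX$ it also holds on $\fX_{\rm Zar}$.
\end{theorem}

In the next statement, $P$ runs over the prisms lifting the framed affines of $\fX$
(\S\ref{sec:site}).

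\begin{corollary}\label{cor:main}
{\rm(1)} The induced morphism $Ru_*\Le\CF\to A\Omega_\fX(\bM(\CF))$ is an isomorphism in each of the
following cases.
\begin{enumerate}
\item[(a)] $S_\eta$ is strictly totally disconnected.
\item[(b)] Every $\CF(P)$ is a completely flat $A$-module.
\item[(c)] $S$ is a valuation ring, and every $H^j(\CF(P)/\mu)$ has bounded $p$-power torsion.
\end{enumerate}
{\rm(2)} If every $\CF(P)$ is a $\mu$-torsion free module, then $Ru_*\Le\CF\cong Ru_*\CF$.

In particular $Ru_*\CF\cong A\Omega_\fX(\bM(\CF))$ for every locally finite free $\CF$ and every $S$.
\end{corollary}

Neither $\Le$ nor $\CA$ can be deleted from the left side of Theorem \ref{thm:main}, even for
perfect complexes on the formal schemes considered in \cite{Ts} (Example \ref{ex:sharp}).

Allowing crystals of infinite rank makes the comparison map easy to construct. We resolve $\CF$
by the crystals $\CF^B$ coinduced from prisms $B$, and for these there is a tautological map,
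which involves no coordinates. The difficulty is the almost zero difference between the
cohomology of $X$ and the group cohomology of a toric tower. In \cite{BMS}, \cite{GK} and \cite{Ts}
it is removed by showing that certain modules have no almost zero elements, which is false for
our bases and coefficients. We show instead that the normalized traces of the tower extend to
its derived sections (Theorem \ref{thm:trace}), by using coherent duality on a compactification.
An argument with infinite $p$-divisibility (Lemma \ref{lem:telescope}) then shows that only the
contribution of the base survives $\Le$.

\begin{remark}
(1) For a perfectoid field, smooth $\fX$ and locally finite free $\CF$, the last assertion of
Corollary \ref{cor:main} is the statement of \cite[Theorem 0.1]{Ts}; see Remark \ref{rem:compat}.
We do not use that theorem, and we have not checked that the two isomorphisms are equal.

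(2) I.~Gaisin and T.~Koshikawa proved a relative comparison with constant coefficients
\cite[Theorem 6.28]{GK}. Tsuji asks in the introduction of \cite{Ts} for its analogue with
coefficients, which is Corollary \ref{cor:relative} below. We do not treat the accompanying
question on relative \'etale cohomology.

(3) For constant coefficients over $\CO_C$, the logarithmic comparison is due to Koshikawa
\cite[\S8]{Ko} in the semistable case, and to H.~Diao and Z.~Yao \cite[Theorem 12.1]{DY} in
greater generality. Y.~Tian \cite[Theorem 4.6]{Ti} proved a local comparison for complete
$F$-crystals on an affine with semistable coordinates. Diao, Z.~Duan and Yao \cite{DDY}
develop logarithmic $A_{\inf}$-cohomology over a perfectoid field, with coefficients in relative
Breuil--Kisin--Fargues modules and in certain perfect complexes that are locally free after
inverting $\mu$, and compare it with \'etale, de Rham and crystalline cohomology. To our
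knowledge, the formula of Theorem \ref{thm:main} is new already for perfect complexes on smooth
formal schemes over $\CO_C$.

(4) The log formal schemes of \cite{DY} and \cite{DDY} are more general than ours. We do not treat
horizontal log structures, general toric charts, or crystals of infinite Tor dimension.
\end{remark}

Two criteria for $\Le$ are proved in \S\ref{sec:eta}. The prismatic side is studied in
\S\ref{sec:site} and \S\ref{sec:poincare}, and the generic fiber in \S\ref{sec:v} and
\S\ref{sec:trace}. We construct the comparison maps in \S\ref{sec:map} and prove the results above
in \S\ref{sec:local} and \S\ref{sec:global}.

Derived categories are stable $\infty$-categories, and limits, tensor products and quotients of
complexes are derived. \emph{Complete} means derived $(p,\mu)$-complete, and $\ho$, $\hs$ denote
completed operations. We write $\overline K=K\otimes_AA/(p,\mu)$, where $A/(p,\mu)=S^\flat/t$.
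A complete complex $K$ vanishes if $\overline K$ does. Sites are made small by a cutoff cardinal.

\section{The d\'ecalage functor}\label{sec:eta}
We use the following facts from \cite[\S6]{BMS}. There are functorial isomorphisms
\begin{gather}
H^j(\Le K)\cong H^j(K)/H^j(K)[\mu],\label{eq:etaH}\\
(\Le K)/\mu\cong (H^\bullet(K/\mu),\text{Bockstein}).\label{eq:Bock}
\end{gather}
The functor $\Le$ preserves completeness and commutes with sheafification. It is lax symmetric
monoidal as a functor of $\infty$-categories \cite[\S5.1]{BMS2}.

For derived $p$-complete modules $H_i$, we have
$\Hom(\Q_p/\Z_p,\bigoplus H_i)\subset\prod\Hom(\Q_p/\Z_p,H_i)=0$, so $\hs H_i$ lies in degree $0$.
Hence, for complete complexes $K_i$,
\begin{equation}\label{eq:sums}
H^j\bigl((\textstyle\hs K_i)/\mu\bigr)=\hs H^j(K_i/\mu).
\end{equation}
By \eqref{eq:Bock}, it follows that $\Le$ commutes with completed direct sums.

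\begin{lemma}[cf.\ {\cite[Lemma 5.14]{Bh18}}]\label{lem:inj}
Let $K\to K'$ be a morphism of complete complexes with cone $Q$. If $\mu H^j(Q)=0$ and
$H^j(K/\mu)\to H^j(K'/\mu)$ is injective for all $j$, then $\Le K\cong\Le K'$.
\end{lemma}

\begin{proof}
The Bockstein complexes of $K$, $K'$ and $Q$ form a short exact sequence. The third is acyclic,
because $\Le Q=0$. Apply \eqref{eq:Bock} and completeness.
\end{proof}

We call a complete complex $Q$ \emph{almost zero} if $H^*(\overline Q)$ is killed by all $t^{1/p^r}$.
In this case $H^*(Q)$ is killed by all $\mu_r$ and all $[t^{1/p^r}]$. Indeed, let $J$ be the union
of the ideals $\mu_rA$, or of the ideals $[t^{1/p^r}]A$. Then $J\otimes_A\overline Q=0$, so
$J\ho_AQ=0$, and multiplication by an element of $J$ on $Q$ factors through $J\ho_AQ$.

\begin{lemma}\label{lem:telescope}
Let $f\colon M\oplus\hs_{r\ge0}L_r\to K$ be a morphism, where $M$, $L_r$ and $K$ are complete. Assume
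that
\begin{enumerate}
\item[(i)] the cone of $f$ is almost zero;
\item[(ii)] multiplication by $\mu_r$ on $L_r$ is homotopic to zero;
\item[(iii)] the projections to $M$ and to each $L_r$ factor through $f$.
\end{enumerate}
Then $\Le M\to\Le K$ is an isomorphism.
\end{lemma}

\begin{proof}
Fix $j$ and put $H=H^j(K)$. By (iii), $H^j(M)$ and the $H^j(L_r)$ are the images of mutually
orthogonal idempotents $e_M$ and $e_r$ of $H$. For $x\in H$ and $m\geq0$, put
\[
x_m=\Bigl(1-e_M-\sum_{r<m}e_r\Bigr)x .
\]
By (i), $\mu_mx_m=f(z)$ for some class $z$. The components of $z$ in $M$ and in $L_r$ $(r<m)$ vanish,
so $z\in H^j(\hs_{r\ge m}L_r)$. This group is killed by $\mu_m$, by (ii) and because $\mu_r$ divides
$\mu_m$ for $r\ge m$. Therefore $\mu_m^2x_m=0$ for every $m$.

We have $\mu_me_m=0$, and $\mu_m=(1+\mu_{m+1})^p-1\equiv p\mu_{m+1}\bmod\mu_{m+1}^2$. Hence
\[
\mu_mx_m=\mu_mx_{m+1}=p\,\mu_{m+1}x_{m+1}.
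\]
So $(\mu_mx_m)_m$ is an element of $\Hom(\Z[\frac1p],H)$, which is zero as $H$ is derived
$p$-complete. In particular $\mu x_0=0$. Thus $H$ is the direct sum of $H^j(M)$ and a module killed
by $\mu$, and we conclude by \eqref{eq:etaH}.
\end{proof}

\section{Framings, prismatic sites, and prismatic crystals}\label{sec:site}
Let $N\subset S^\flat$ be a multiplicative submonoid which is stable under $p$th roots and consists
of units of $S^\flat[\frac1t]$. We give $A$ the prelog structure $n\mapsto[n]$, with $\delta_{\log}=0$,
and we give $S$ the induced one. For $r_1,\dots,r_s\geq1$ and $\pi_1,\dots,\pi_s\in N$, let $Q$ be
the monoid generated over $N$ by elements $x_{ji}$ $(0\le i\le r_j)$ subject to
$\prod_ix_{ji}=\pi_j$. Put
\[
\Lambda=A\otimes_{\Z[N]}\Z[Q]=\bigotimes_{j=1}^sA[x_{j0},\dots,x_{jr_j}]/(x_{j0}\cdots x_{jr_j}-[\pi_j]).
\]
We list the $x_{ji}$ with $i\geq1$ as $T_1,\dots,T_e$. They form a basis of $Q^{\rm gp}/N^{\rm gp}$.

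\begin{definition}\label{def:polystable}
A \emph{framing} of an affine $p$-adic log formal scheme $\fU$ over $(S,N)$ is a strict \'etale
morphism to some $\Spf(\Lambda/\txi)^\wedge$, with the log structure defined by $Q$. A log formal
scheme is \emph{polystable} if it has an \'etale covering by framed affines.
\end{definition}

For $N=\{1\}$ the log structures are trivial, $\Lambda=A[T_1^{\pm1},\dots,T_e^{\pm1}]$, and polystable
means smooth. For $S=\CO_C$ and $N=\CO_C^\flat\setminus\{0\}$, semistable formal schemes are
polystable. In all cases the log structure is trivial on the generic fiber.

We use the site $(\fX/A)_\prism$ of \cite[\S4]{Ko}, which is that of \cite{BS} when $N=\{1\}$.
An object is a bounded log prism $(B,\txi B,M_B,\delta_{\log})$ over $(A,N)$, with $M_B$ integral,
together with a strict morphism $\Spf B/\txi\to\fX$ over $(S,N)$. Recall that $m\in M_B$ with image
$b\in B$ satisfies $\delta(b)=b^p\delta_{\log}(m)$, and that
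$\delta_{\log}(mm')=\delta_{\log}(m)+\delta_{\log}(m')+p\,\delta_{\log}(m)\delta_{\log}(m')$.
We write morphisms in the direction of ring homomorphisms, and $\sqcup$ for coproducts.

\begin{definition}\label{def:Ru}
(1) A \emph{crystal} $\CF$ assigns functorially to each object $B$ a complete complex $\CF(B)$ of
$B$-modules, so that $\CF(B)\ho_BB'\cong\CF(B')$ for every $B\to B'$. It has \emph{finite Tor
dimension} if, for each framed affine $\fU$, there is an integer $a$ such that
$\CF(B)\otimes_BM\in D^{\ge a}$ for all $B\in(\fU/A)_\prism$ and all $B$-modules $M$ killed by $(p,\mu)$.

(2) For any functor $G\colon(\fX/A)_\prism\to D(A)$, put
$R\Gamma_\prism(\fU,G)=\varprojlim_{B\in(\fU/A)_\prism}G(B)$. Let $Ru_*G$ be the sheafification of
$\fU\mapsto R\Gamma_\prism(\fU,G)$. For a crystal these are the usual objects. We write
$\Le(\CF\ho_A\CA)$ for the functor $B\mapsto\Le(\CF(B)\ho_A\CA)$, and $\Le\CF$ similarly.
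\end{definition}

Fix a framed affine $\fU$. Let $P$ be the complete, completely \'etale $\Lambda$-algebra lifting
$\CO(\fU)$. With the chart $Q$ and $\delta_{\log}|_Q=0$, it is an object of $(\fU/A)_\prism$, completely
flat over $A$.

\begin{lemma}\label{lem:site}
{\rm(1)} There is an object $D$ of $(\fU/A)_\prism$, completely flat over $A$, which maps to every
object. For every $B$, the coproduct $B\sqcup D$ exists and is a completed polynomial ring over $B$.

{\rm(2)} For every $B$, the coproduct $B\sqcup P$ exists and is completely faithfully flat over $B$.

Both coproducts commute with base change in $B$.
\end{lemma}

\begin{proof}
Let $L(B)$ be the set of homomorphisms $\sigma\colon Q\to\Gamma(\Spf B,M_B)$ under $N$ which lift the
chart of $\Spf B/\txi$. The sheaf $M_B$ is a torsor over $M_{B/\txi}$ under $1+\txi\CO$, and the latter
has no $H^1$ on an affine. So we may lift each $x_{ji}$ and then correct the lift of $x_{j0}$ by a
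unit. Thus $L(B)$ is nonempty, and $(1+\txi B)^e$ acts on it simply transitively by multiplying the
$\sigma(T_i)$.

Let $D$ be the completed polynomial ring over $P$ in variables $v_{ik}$ $(1\le i\le e,\ k\ge0)$. Give it
the $\delta_{\log}$-structure with $\delta_{\log}(T_i)=v_{i0}$ and $\delta(v_{ik})=v_{i,k+1}$. Here, as for
$P$, the $\delta$-structure is defined first over $\Lambda$ and is extended by \'etaleness
\cite[Lemma 2.18]{BS}. By \'etaleness again,
\[
\Hom(D,B)=L(B),\qquad\Hom(P,B)=\{\sigma\in L(B)\mid\delta_{\log}(\sigma(T_i))=0\text{ for all }i\}.
\]
Choose $\sigma\in L(B)$. For $B\to B'$, the elements of $L(B')$ are given by $T_i\mapsto u_i\sigma(T_i)$,
with $u_i=1+\txi y_i$ and $y_i\in B'$ arbitrary. So $B\sqcup D$ is the completed free
$\delta$-$B$-algebra on $y_1,\dots,y_e$. This proves (1).

The condition $\delta_{\log}(u_i\sigma(T_i))=0$ reads
\begin{equation}\label{eq:ui}
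\delta(u_i)=c_iu_i^p,\qquad c_i=-\frac{\delta_{\log}(\sigma(T_i))}{1+p\,\delta_{\log}(\sigma(T_i))}.
\end{equation}
Hence $B\sqcup P$ is the prismatic envelope along $(\txi,u_1-1,\dots,u_e-1)$ of $B[u_1,\dots,u_e]^\wedge$
with the $\delta$-structure \eqref{eq:ui}. By \cite[Proposition 3.13]{BS}, it exists, is completely
flat over $B$, and commutes with base change. A map from $B/(p,\mu)$ to a perfect field $k$ lifts to
a $\delta$-map $B\to W(k)$, and in $1+pW(k)$ the equation \eqref{eq:ui} has the solution
$u_i=\prod_{n\ge1}\varphi^{-n}(1+pc_i)^{p^{n-1}}$. So every point of $\Spf B$ lifts to $\Spf(B\sqcup P)$.
\end{proof}

Let $D^m$ be the coproduct of $m+1$ copies of $D$. The simplicial set $\Hom(D^\bullet,B)$ is
contractible for every $B$. Therefore, for every functor $G$,
\begin{equation}\label{eq:Tot}
R\Gamma_\prism(\fU,G)=\Tot G(D^\bullet).
\end{equation}

\begin{remark}
The coface maps of $D^\bullet$ are topologically free, and $\Le$ commutes with completed direct sums.
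So $\Le(\CF(D^\bullet)\ho_A\CA)$ is a descent datum, and $R\Gamma_\prism(\fU,\Le(\CF\ho_A\CA))$ is the
cohomology of an actual crystal on $\fU$.
\end{remark}

The group $\Gamma=\Z^e$ acts on the object $P$. Its $i$th generator $\gamma_i$ multiplies $T_i$ by
$q^p=1+\txi\mu$ and fixes the other $T_j$. The action on the ring $P$ is trivial modulo $\txi\mu$.
Since $\mu P$ is a $\delta$-ideal and $P/\mu$ is $p$-torsion free, $P/\mu$ is also an object of
$(\fU/A)_\prism$. As $q=1$ in it, \emph{the action of $\Gamma$ on the object $P/\mu$ is trivial}.

\section{The $q$-Poincar\'e lemma and the toric tower}\label{sec:poincare}
Let $\Lambda_n$ be defined like $\Lambda$, with $x_{ji}^{1/p^n}$ and $\pi_j^{1/p^n}$ in place of $x_{ji}$ and
$\pi_j$. Then $\Lambda_\infty=\varinjlim\Lambda_n$ is the perfection of $\Lambda$. It is free over $A$ on the
monomials $\prod x_{ji}^{a_{ji}}$ with $\min_ia_{ji}=0$ for each $j$. It is graded by
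$Q^{\rm gp}[\frac1p]/N^{\rm gp}=\Z[\frac1p]^e$, and $\Lambda_n$ is the part with degrees in $p^{-n}\Z^e$.
By completed base change to $P$ we get the perfect prism
\[
P_\infty=\hs_{\chi\in(\Z[1/p]/\Z)^e}P^\chi,\qquad P^0=P .
\]
Each $P^\chi$ is completely flat over $A$. The element $\gamma_i$ multiplies a monomial of degree
$(n_1,\dots,n_e)$ by $q^{pn_i}$. So if $\widetilde\chi_i\in\Z[\frac1p]$ lifts $\chi_i$, then
\begin{equation}\label{eq:scalar}
\gamma_i\equiv q^{p\widetilde\chi_i}\pmod{\txi\mu}\quad\text{on }P^\chi .
\end{equation}

Let $B\in(\fU/A)_\prism$ be completely flat over $A$, and put $E=B\sqcup P$. The group $\Gamma$ acts
$B$-linearly on $E$. By the universal property of $E$, applied to the object $E/\mu$, the action is
trivial modulo $\mu$. So we have commuting $B$-linear operators $\theta_i=(\gamma_i-1)/\mu$ on $E$.
The next lemma is a form of the $q$-Poincar\'e lemma which underlies the description of crystals
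by $q$-Higgs modules in \cite{MT} and \cite{Ts2}.

\begin{lemma}\label{lem:poincare}
The $\overline B$-module $\overline E$ is projective, each $\theta_i$ is locally nilpotent on it, and the
Koszul complex $K(\theta_1,\dots,\theta_e;\overline E)$ is a resolution of $\overline B$.
\end{lemma}

\begin{proof}
All three assertions descend along faithfully flat maps; for projectivity see
\cite[Tag 05A9]{St}. By Lemma \ref{lem:site} (2), we may therefore assume that there is a morphism
$P\to B$. We may then take $c_i=0$ in \eqref{eq:ui}. So $E/\mu$ is the completed base change to $B/\mu$
of the prismatic envelope of $(\Z_p[u_1,\dots,u_e],(p,u_i-1))$, where $\delta(u_i)=0$.

This envelope is the completed divided power polynomial ring in $y_i=(u_i-1)/p$. Indeed,
$\varphi(y_i)=((1+py_i)^p-1)/p$ lies in $py_i\Z[y_i]$. This formula defines a lifting of Frobenius on
the divided power ring. Conversely, it shows that $y_i^p$ is divisible by $p$ in any $p$-torsion free
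$\delta$-$\Z_p$-algebra containing such $y_i$, and then $y_i$ has all divided powers
\cite[Lemma 2.35]{BS}.

In $E$ we have $y_j=(u_j-1)/\txi$ and $\theta_i(y_j)=\delta_{ij}u_j$. Modulo $\mu$, the operator $\theta_i$
is a $B$-linear derivation of a $p$-torsion free ring, so it equals $(1+py_i)\partial/\partial y_i$.
Thus $\overline E$ is a divided power polynomial ring over $\overline B$ with
$\theta_i=\partial/\partial y_i$, and the assertions are clear.
\end{proof}

\begin{proposition}\label{prop:koszul}
Let $B=D^m$, $E=B\sqcup P$ and $E^\chi=E\ho_PP^\chi$. The following hold in $D(B)$.

{\rm(1)} The map $B\to E$ is split injective, and $R\Gamma(\Gamma,E)=B\oplus C$, where multiplication by
$\mu$ on $C$ is homotopic to zero.

{\rm(2)} If $\chi$ has order $p^{r+1}$, then multiplication by $\mu_r$ on $R\Gamma(\Gamma,E^\chi)$ is
homotopic to zero.
\end{proposition}

\begin{proof}
(1) For a complete $B$-module $M$, the complex $R\Hom_B(E,M)$ is complete, and its reduction lies
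in $D^{\le0}$ because $\overline E$ is projective. So it lies in $D^{\le 0}$, that is, $E$ is
projective among complete $B$-modules. The augmented complex $B\to K(\theta_1,\dots,\theta_e;E)$ is
bounded and acyclic by Lemma \ref{lem:poincare}, hence contractible. So the Koszul complex is
$B\oplus(C,\partial)$ with $(C,\partial)$ contractible. Now
\[
R\Gamma(\Gamma,E)=K(\mu\theta_1,\dots,\mu\theta_e;E)=B\oplus(C,\mu\partial),
\]
and a contraction of $(C,\partial)$ is a homotopy from $\mu$ to zero on $(C,\mu\partial)$.

(2) The ring $E$ is completely flat over $P$ by Lemma \ref{lem:site} (1), so $E^\chi$ is a completely
flat $A$-module. Choose $i$ such that $\chi_i$ has order $p^{r+1}$, and put $a=p\widetilde\chi_i$. Then
$q^a-1$ is a unit multiple of $\mu_r$, and it divides $\mu$. By \eqref{eq:scalar}, we have
$\gamma_i=q^a(1+\mu\theta')$ on $E^\chi$, where $\theta'\equiv\theta_i\otimes1\bmod(p,\mu)$. Hence
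\[
\gamma_i-1=(q^a-1)\Bigl(1+\frac{q^a\mu}{q^a-1}\,\theta'\Bigr).
\]
The second factor commutes with $\Gamma$. It is bijective, since $\theta'$ is locally nilpotent modulo
$(p,\mu)$. As $\gamma_i-1$ is homotopic to zero on the Koszul complex, so is $\mu_r$.
\end{proof}

\section{The $v$-cohomology of $\CO^+/t$}\label{sec:v}
In this section, perfectoid spaces are of characteristic $p$ and lie over the tilt of $S_\eta$.
We abbreviate strictly totally disconnected to s.t.d. Such spaces form a basis of the
$v$-topology, their connected components are of the form $\Spa(C,C^+)$ with $C$ algebraically
closed, and affinoid pro-\'etale spaces over them are again s.t.d.\ \cite[\S7]{Sc}.
Put $h(V)=R\Gamma_v(V,\CO^+/t)$. We use the following facts on affinoid perfectoid spaces $V$.
\begin{enumerate}
\item[(V1)] $\CO^+(V)/t\to h(V)$ is an almost isomorphism \cite[Proposition 8.8]{Sc}.
\item[(V2)] $h(V)=R\Gamma_\et(V,\CO^+/t)$, and $h$ takes cofiltered limits of affinoid perfectoid spaces
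to colimits \cite[\S2.2]{He}. In particular $h(V)=\CO^+(V)/t$ if $V$ is s.t.d.
\end{enumerate}
For a quasi-compact separated $S^\flat$-scheme $Y$, let $Y_\eta$ be the generic fiber of the $t$-adic
completion of its perfection. For $Y=\Spec R$, it represents $V\mapsto\Hom_{S^\flat}(R,\CO^+(V))$.
We write $h(Y)$ or $h(R)$ for $h(Y_\eta)$. By (V1), $R\Gamma(Y_{\rm perf},\CO)/t\to h(Y)$ is an almost
isomorphism. By (V2), $h(R)$ commutes with filtered colimits in $R$.

\begin{lemma}[cf.\ \cite{Za}]\label{lem:etale}
If $R\to R'$ is an \'etale map of $S^\flat$-algebras, then $h(R)\otimes_RR'\cong h(R')$.
\end{lemma}

\begin{proof}
Flat base change commutes with totalizations of coconnective complexes. Using a hypercovering, we
may therefore assume that $R=\CO^+(V)$ with $V$ s.t.d. Then $R'$ is perfect, $t$-torsion free, and
integrally closed in $R'[\frac1t]$. So its completion is $\CO^+(V')$ for $V'=(\Spec R')_\eta$.
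The space $V'$ is affinoid and \'etale over $V$, hence s.t.d. Both sides equal $R'/t$.
\end{proof}

We need the primitive comparison theorem for schemes as an actual isomorphism. The statement and
the method are essentially those of B.~Bhatt \cite{Bh12}, \cite[\S3]{Bh20}. We include a proof because
we need valuation rings of arbitrary rank.

\begin{proposition}\label{prop:primitive}
Let $\Spa(C,C^+)$ be as above, with $C$ algebraically closed. For a proper $C^+$-scheme $Y$, the map
$R\Gamma_v(Y_\eta,\F_p)\otimes_{\F_p}C^+/t\to h(Y)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $\CC(Y)\in D^{\ge-1}$ be its cone. Let $L$ be an algebraic closure of the function field of an
irreducible component of $Y_C$. Consider the cofiltered system of factorizations
$\Spec L\to Y'\to Y$, where $Y'$ is integral and proper over $C^+$ and the first map is dominant.
We claim that $\varinjlim\CC(Y')=0$.

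The limit of the $Y'$ is the Riemann--Zariski space of $L$ over $C^+$. Its local rings are the
valuation rings $R\supset C^+$ of $L$. For such an $R$, the space $(\Spec R)_\eta$ is empty or a
geometric point, so $h(R)=R/t$. Thus the cones of the maps $\CO_{Y'}/t\to h$ of Zariski sheaves on
the $Y'$ have a colimit, on the Riemann--Zariski space, with vanishing stalks. Cohomology commutes
with cofiltered limits of spectral spaces \cite[Tag 0A37]{St}. Hence
\[
\varinjlim h(Y')=\varinjlim R\Gamma(Y',\CO)/t .
\]
We have $H^0(Y',\CO)=C^+$, since this is a domain integral over $C^+$. By \cite[Theorem 1.5]{Bh12},
the higher cohomology of the structure sheaf of a proper scheme over a noetherian $\F_p$-algebra
is killed by a finite surjective cover. The scheme $Y'$ is flat and of finite type over a
valuation ring, hence finitely presented. By noetherian approximation, each class in
$H^j(Y',\CO)$, $j>0$, therefore dies on a finite cover. The point $\Spec L$ lifts to that cover, so
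the class dies in our system. Thus $\varinjlim h(Y')=C^+/t$. The exact sequence
$0\to\F_p\to\CO^+/t\xrightarrow{\varphi-1}\CO^+/t\to0$ now gives $\varinjlim R\Gamma_v(Y'_\eta,\F_p)=\F_p$.
This proves the claim.

Suppose that the proposition fails, and let $j$ be minimal such that $H^j\CC(Y)\ne0$ for some $Y$.
By the claim, any class in $H^j\CC(Y)$ dies on a proper $Y'\to Y$ with $Y'_C\to Y_C$ surjective.
By the valuative criterion, $Y'_\eta\to Y_\eta$ is a $v$-cover. So $\CC$ satisfies descent along
$Y'\to Y$, and $H^j\CC(Y)\to H^j\CC(Y')$ is injective by the minimality of $j$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:primitive}
Let $Y$ be a proper flat $S^\flat$-scheme such that each $H^j(Y,\CO)$ has a finite basis fixed by
Frobenius. Then $R\Gamma(Y,\CO)=R\Gamma(Y_{\rm perf},\CO)$, and
$R\Gamma(Y,\CO)\otimes_{S^\flat}h(S^\flat)\to h(Y)$ is an isomorphism.
\end{corollary}

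\begin{proof}
The first claim holds because Frobenius is bijective on cohomology. The hypothesis is stable under
base change. By hyperdescent on the base, we may assume for the second claim that $S_\eta$ is s.t.d.
The cone is then a complex over the ring of locally constant functions $\pi_0(S_\eta)\to\F_p$.
By (V2), its localizations are the cones for the connected components. So we may assume $S^\flat=C^+$.

By Proposition \ref{prop:primitive}, the map on $H^j$ now has the form $H\otimes C^+/t\to H'\otimes C^+/t$
for $\F_p$-vector spaces $H$ and $H'$. It commutes with Frobenius, so it comes from a linear map
$H\to H'$. It is an almost isomorphism, so $H\to H'$ is bijective.
\end{proof}

\section{Normalized traces on derived sections}\label{sec:trace}
Let $U$ be the generic fiber of the framed affine $\fU$, and let $U_\infty$ be that of
$\Spf P_\infty/\txi$. The space $U_\infty$ is affinoid perfectoid, with tilt $(\Spec P/p)_\eta$.
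As the $x_{ji}$ are invertible on $U$, it is the $\Z_p^e$-torsor over $U$ of compatible $p$-power roots of
$T_1,\dots,T_e$. The action of $\Z_p^e$ extends that of $\Gamma$. Put $\CP=R\Gamma_v(U_\infty,\bA)$.

\begin{theorem}\label{thm:trace}
The natural map $\iota\colon P_\infty\ho_A\CA\to\CP$ has an almost zero cone. For every $\chi$, the
projection $P_\infty\ho_A\CA\to P^\chi\ho_A\CA$ factors through $\iota$ in the $\infty$-category of complete
complexes of $P$-modules with semilinear $\Gamma$-action.
\end{theorem}

\begin{proof}
The first assertion follows from (V1) for $U_\infty$ and $S_\eta$. By Lemma \ref{lem:etale}, $\iota$ is the
completed base change of the corresponding map for the completion of $\Lambda$. So we may assume that
$P$ is this completion.

\emph{Step 1: a compactification.} Let $Z_j\subset\mathbb P_A^{r_j+1}$ be the hypersurface
\[
x_{j0}\cdots x_{jr_j}=[\pi_j]z_j^{r_j+1},
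\]
and let $H_j\subset Z_j$ be the divisor $z_j=0$. For $I\subset\{1,\dots,s\}$ put
\[
Z=\prod_jZ_j,\qquad Z_I=\prod_{j\in I}H_j\times\prod_{j\notin I}Z_j\subset Z.
\]
These schemes are flat over $A$, and $\Spec\Lambda$ is the open subset of $Z$ on which all $z_j$ are
nonzero. The action of $\Gamma$ and the lifting of Frobenius extend to all $Z_I$. The total fiber of
the cube $I\mapsto\CO_{Z_I}$ is the invertible ideal $\omega=\CO_Z(-\sum H_j)$. By adjunction, $\omega$ is
isomorphic to the relative dualizing sheaf of $Z$ over $A$.

We define two more cubes of $\Gamma$-equivariant complete quasi-coherent complexes on $Z$.
Let $\CQ_I$ be the completed perfection of $\CO_{Z_I}$. Let $\CP_I$ take a standard affine open
$Z'\subset Z$ to $R\Gamma_v(((Z'\cap Z_I)\otimes\F_p)_\eta,\bA)$; it is quasi-coherent by
Lemma \ref{lem:etale}. There is a natural map of cubes
\begin{equation}\label{eq:cube}
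\CQ_I\ho_A\CA\longrightarrow\CP_I .
\end{equation}

Each $Z_I\otimes\F_p$ satisfies the hypothesis of Corollary \ref{cor:primitive}. By the K\"unneth formula
it suffices to check this for the factors. We have $R\Gamma(Z_j,\CO)=A$, because $\CO(-r_j-1)$ is acyclic
on $\mathbb P^{r_j+1}$. The scheme $H_j$ is the union of the coordinate hyperplanes of $\mathbb P^{r_j}$.
By Mayer--Vietoris, $R\Gamma(H_j,\CO)$ is the cochain complex of the boundary of an $r_j$-simplex, with
Frobenius acting on the coefficients. Consequently \eqref{eq:cube} induces an isomorphism on
$R\Gamma(Z,-)$. Let $\CQ_c$ and $\CP_c$ be the total fibers of the two cubes. We have shown that the
cone $\CC$ of $\CQ_c\ho_A\CA\to\CP_c$ satisfies $R\Gamma(Z,\CC)=0$.

\emph{Step 2: the case $\chi=0$.} The perfection of the homogeneous coordinate ring of $Z_j$ is free
over $A$ on the monomials $x^az^b$ with $\min_ia_i=0$; for $H_j$ one keeps those with $b=0$.
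The projection onto the monomials with integral exponents is linear over the coordinate ring.
It defines a $\Gamma$-equivariant map of cubes $\CQ_I\to\CO_{Z_I}$, and hence a map
\begin{equation}\label{eq:prc}
\CQ_c\ho_A\CA\longrightarrow\omega\ho_A\CA .
\end{equation}
Grothendieck duality on $\overline Z$ over $\overline A$ gives
\[
R\Hom_{\overline Z}(\overline\CC,\overline\omega\otimes\overline\CA)
\cong R\Hom_{\overline A}(R\Gamma(\overline Z,\overline\CC),\overline\CA[-e])=0 .
\]
By completeness $R\Hom_Z(\CC,\omega\ho_A\CA)=0$. The equivariant mapping complex is obtained from this
one by applying $R\Gamma(\Gamma,-)$, so it vanishes too. Therefore \eqref{eq:prc} extends equivariantly
to $\CP_c$. Restricting to $\Spec\Lambda$, we get $\tau\colon\CP\to P\ho_A\CA$ such that $\tau\circ\iota$ is
induced by the projection $\pr\colon P_\infty\to P$.

\emph{Step 3: the general case.} We claim that the pairing $(a,b)\mapsto\pr(ab)$ induces an isomorphism
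\begin{equation}\label{eq:selfdual}
\Lambda_n\ho_A\CA\xrightarrow{\ \cong\ }R\Hom_\Lambda(\Lambda_n,P\ho_A\CA).
\end{equation}
Suppose first that $s=1$. Put $m=p^n$, $w_i=x_i^{1/m}$, $f=\prod_iw_i$, $c=[\pi]^{1/m}$, and
$g=\sum_{k<m}f^kc^{m-1-k}$. The ring $\Lambda'=A[w]/(f^m-c^m)$ is free over $\Lambda$ on the monomials $w^a$
with $0\le a_i<m$. The coefficient $\lambda$ of $f^{m-1}$ is a basis of the $\Lambda'$-module
$\Hom_\Lambda(\Lambda',\Lambda)$. The module $\Lambda_n=\Lambda'/(f-c)$ has the periodic resolution by copies of
$\Lambda'$ with differentials $f-c$ and $g$. Its dual is
\[
\Lambda'\xrightarrow{f-c}\Lambda'\xrightarrow{\ g\ }\Lambda'\xrightarrow{f-c}\cdots,
\]
which is a resolution of $g\Lambda'\cong\Lambda_n$. This resolution is split over $A$, because
$\Lambda'/(f-c)$ and $\Lambda'/g$ are free $A$-modules. The generator $g$ corresponds to the functional
$b\mapsto\lambda(gb)$. On a basis monomial $w^a$, this functional is zero unless all $a_i$ are equal to
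some $k$, and it is then $c^k$. So it is $\pr$.

For general $s$, take the tensor product of these resolutions. We see that $\Lambda_n$ has a resolution by
finite free $\Lambda$-modules, and that $\Lambda_n\otimes_AM\cong R\Hom_\Lambda(\Lambda_n,\Lambda\otimes_AM)$ for every
$A$-module $M$. The same then holds for complexes $M$ that are bounded below. Taking $M=\CA$ and
completing gives \eqref{eq:selfdual}.

The composite $\Lambda_n\otimes_\Lambda\CP\to\CP\xrightarrow{\tau}P\ho_A\CA$ now corresponds to an equivariant map
$\tau_n\colon\CP\to\Lambda_n\ho_A\CA$. Let $\pr_n$ be the projection of $P_\infty$ onto the completion of $\Lambda_n$.
For $a\in\Lambda_n$ and $b\in P_\infty$ we have $\pr(ab)=\pr(a\,\pr_n(b))$. So $\tau_n\circ\iota$ is induced by $\pr_n$.
Every $P^\chi$ is a direct summand of the completion of some $\Lambda_n$, and the theorem follows.
\end{proof}

\section{Comparison maps to $A_{\inf}$-cohomology}\label{sec:map}
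Let $\fU$ be an affine admitting a framing, and let $V\to U$ be s.t.d. We have a morphism
$f\colon\Spf\CO^+(V)\to\fU$ and a perfect prism $(\bA(V),(\txi))$ with quotient $\CO^+(V)$. On
$\Spf\CO^+(V)$, form the \'etale sheaf of monoids $\widetilde M=f^*M_\fU\times_\CO\CO^\flat$, where
$\CO^\flat\to\CO$ is $a\mapsto[a]\bmod\txi$. The projection $\widetilde M\to f^*M_\fU$ is surjective. Indeed,
sections of $f^*M_\fU$ are invertible on the generic fiber, and the generic fiber of an affine \'etale
neighborhood is s.t.d., as in the proof of Lemma \ref{lem:etale}. Two lifts of a section differ by a
compatible system of roots of unity. So the projection is an isomorphism modulo units. Hence the prelog
structure $(m,a)\mapsto[a]$, with $\delta_{\log}=0$, makes $\bA(V)$ an object of $(\fU/A)_\prism$, functorially
in $V$ and $\fU$.

For a functor $G$ on $(\fU/A)_\prism$, put
\[
\Psi(G)=\varprojlim_{V\to U\ \text{s.t.d.}}G(\bA(V)).
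\]
For a crystal $\CG$ of finite Tor dimension, let $\bM(\CG)$ be the completion of the $v$-sheafification of
$V\mapsto\CG(\bA(V))$. This construction is local on $\fX$.

\begin{lemma}\label{lem:Psi}
For a crystal $\CG$ of finite Tor dimension on $\fU$, we have $\Psi(\CG)=R\Gamma_v(U,\bM(\CG))$. A framing
gives an isomorphism, functorial in $\CG$,
\[
\Psi(\CG)\cong R\Gamma(\Gamma,\CG(P)\ho_P\CP).
\]
\end{lemma}

\begin{proof}
Let $V$ be affinoid perfectoid, let $R\to\CO^{\flat+}(V)/t$ be a ring homomorphism, and let $K\in D(R)$ have
Tor amplitude bounded below. Then $K\otimes_R-$ commutes with totalizations of cosimplicial modules.
Using s.t.d.\ hypercoverings, we obtain the projection formula
\[
K\otimes_Rh(V)\cong R\Gamma_v(V,K\otimes_R\CO^{\flat+}/t).
\]
For $V$ s.t.d., this and (V2) give $R\Gamma_v(V,\bM(\CG))=\CG(\bA(V))$. The first claim follows, as such
$V$ form a basis.

For s.t.d.\ $V$ over $U_\infty$, the roots of the coordinates define a morphism $P\to\bA(V)$ of the site,
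compatible with $\Gamma$. So the projection formula gives $R\Gamma_v(U_\infty,\bM(\CG))=\CG(P)\ho_P\CP$.
It remains to see that
\[
R\Gamma_v(V,\bM(\CG))\to R\Gamma(\Gamma,R\Gamma_v(V\times_UU_\infty,\bM(\CG)))
\]
is an isomorphism for every s.t.d.\ $V\to U$. Here $V\times_UU_\infty\cong V\times\Z_p^e$ is s.t.d. So, modulo
$(p,\mu)$, the map is obtained by a tensor product from $\F_p\to R\Gamma(\Z^e,C(\Z_p^e,\F_p))$. The latter is
an isomorphism, as one sees on the Mahler basis.
\end{proof}

\begin{construction}
Let $\CF$ be a crystal of finite Tor dimension on $\fU$. For objects $B$ and $B'$, put
\[
\CF^B(B')=\varprojlim_{B\to B''\leftarrow B'}\CF(B'').
\]
This is covariant in $B$ and $B'$, and it equals $\CF(B\sqcup B')$ when the coproduct exists. There are
natural maps $\CF(B')\to\CF^B(B')\leftarrow\CF(B)$. The complex $\Psi(\CF^B)$ is a complete module over the
$\CA$-algebra $R\Gamma_v(U,\bA)$. We thus obtain
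\begin{equation}\label{eq:zigzag}
\Le\Psi(\CF)\xrightarrow{\ \alpha\ }\varprojlim_B\Le\Psi(\CF^B)
\xleftarrow{\ \beta\ }\varprojlim_B\Le(\CF(B)\ho_A\CA).
\end{equation}
No framing enters this diagram. It is functorial in $(S,N,\fU)$, by the functoriality of the prismatic
site and of $V\mapsto\bA(V)$. It is built from limits, base change and $\Le$, so it is a diagram of lax
symmetric monoidal functors of $\CF$.
\end{construction}

\section{The comparison isomorphism: the local case}\label{sec:local}

\begin{theorem}\label{thm:local}
Let $\fU$ be an affine admitting a framing, and let $\CF$ be a crystal of finite Tor dimension on it.
Then $\alpha$ and $\beta$ are isomorphisms. Hence we have a canonical isomorphism
\[
\alpha^{-1}\beta\colon R\Gamma_\prism(\fU,\Le(\CF\ho_A\CA))\xrightarrow{\ \cong\ }\Le R\Gamma_v(U,\bM(\CF)).
\]
\end{theorem}

\begin{proof}
Choose a framing. By \eqref{eq:Tot}, the limits in \eqref{eq:zigzag} are totalizations over $B=D^\bullet$.
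By Lemma \ref{lem:site} (1), each $\CF^{D^m}$ is a crystal, with the same lower bound on its Tor amplitude
as $\CF$. In particular, the complexes $\Psi(\CF^{D^m})/\mu$ are uniformly bounded below.

\emph{The map $\alpha$.} For a crystal $\CG$ of finite Tor dimension, we have $\CG(P)/\mu=\CG(P/\mu)$, and $\Gamma$
acts trivially on the object $P/\mu$. Lemma \ref{lem:Psi} therefore gives, functorially in $\CG$,
\[
\Psi(\CG)/\mu\cong R\Gamma\bigl(\Gamma,(\CG(P)/\mu)\ho_{P/\mu}(\CP/\mu)\bigr),
\]
where $\Gamma$ acts only on the second factor. So $\CG\mapsto\Psi(\CG)/\mu$ factors through the functor
$\CG\mapsto\CG(P)\in D(P)$.

A morphism $D\to P$ splits the augmented cosimplicial object $P\to D^\bullet\sqcup P$ under $P$. Hence
$\CF(P)\to\CF^{D^\bullet}(P)$ is split in $D(P)$, and
\[
H^j(\Psi(\CF)/\mu)\longrightarrow H^j(\Psi(\CF^{D^\bullet})/\mu)
\]
is a resolution for every $j$. The double complex formed with the Bockstein differentials is bounded
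below in both directions. By \eqref{eq:Bock}, $\alpha$ is an isomorphism modulo $\mu$, hence an isomorphism.

\emph{The map $\beta$.} Let $B=D^m$, $E=B\sqcup P$ and $M=\CF(B)\ho_A\CA$. It suffices to prove that
$\Le M\to\Le\Psi(\CF^B)$ is an isomorphism. We have $\CF^B(P)=\CF(B)\ho_BE$, with $\Gamma$ acting on $E$.
Apply the functor $R\Gamma(\Gamma,\CF^B(P)\ho_P-)$ to the map $\iota$ of Theorem \ref{thm:trace}.
As $R\Gamma(\Gamma,-)$ is a finite limit, Lemma \ref{lem:Psi} identifies the result with a morphism
\[
\hs_\chi\ M\ho_BR\Gamma(\Gamma,E^\chi)\longrightarrow\Psi(\CF^B).
\]
By Theorem \ref{thm:trace}, its cone is almost zero, and the projection to each summand factors through it.

By Proposition \ref{prop:koszul} (1), the summand for $\chi=0$ is $M\oplus(M\ho_BC)$. The restriction of our
morphism to $M$ is the map defining $\beta$. Let $L_r$ be the finite sum of the summands with $\chi$ of
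order $p^{r+1}$, together with $M\ho_BC$ when $r=0$. By Proposition \ref{prop:koszul}, multiplication by
$\mu_r$ on $L_r$ is homotopic to zero. Lemma \ref{lem:telescope} completes the proof.
\end{proof}

\section{The comparison isomorphism: the global and relative cases}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The affines admitting a framing form a basis of $\fX_\et$, and also of $\fX_{\rm Zar}$ when $\fX$ is smooth.
Theorem \ref{thm:local} gives an isomorphism of presheaves on this basis, which is functorial and lax
symmetric monoidal. Sheafify it, and use that $\Le$ commutes with sheafification.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Fix a framed affine, and put $K=\CF(D^m)$. By Proposition \ref{prop:koszul} (1), $K$ is a direct summand of
$\CF(D^m\sqcup P)$. By Lemma \ref{lem:site} (1), the latter is a completed direct sum of copies of $\CF(P)$.

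(2) By \eqref{eq:sums}, $K/\mu$ lies in degree $0$. So $K$ is a $\mu$-torsion free module, and the natural
transformations $\CF\leftarrow\tau^{\le0}\CF\to\Le\CF$ are isomorphisms on $D^\bullet$. Apply \eqref{eq:Tot}.

(1) It suffices to prove $\Le K\cong\Le(K\ho_A\CA)$. In case (a), we have $\CA=A$ by (V2). In general the
cone $Q$ of $A\to\CA$ is almost zero. By Lemma \ref{lem:inj}, it is enough to show that the maps
\begin{equation}\label{eq:injA}
H^j(K/\mu)\longrightarrow H^j((K\ho_A\CA)/\mu)
\end{equation}
are injective.

In case (b), $K$ is completely flat over $A$, so only $j=0$ matters. The map $S^\flat/t\to H^0(h(S^\flat))$ is
injective because $\CO^{\flat+}$ is a $t$-torsion free $v$-sheaf. So $\overline Q\in D^{\ge0}$. Hence
$(K\ho_AQ)/\mu\in D^{\ge0}$, which gives the injectivity.

In case (c), choose a surjection $\Spa(C,C^+)\to S_\eta$ from a geometric point, and put $A'=W(C^{\flat+})$.
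The map $A\to A'$ is completely faithfully flat and factors through $\CA$. So the analogue of
\eqref{eq:injA} modulo $(\mu,p^n)$ is injective for every $n$. Thus the kernel of \eqref{eq:injA} lies in
$\bigcap_np^nH^j(K/\mu)$. By \eqref{eq:sums} and the bound on torsion, $H^j(K/\mu)$ is a direct summand of a
classical $p$-adic completion. So this intersection is zero.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $\fX\to\fY$ be a smooth morphism of $p$-adic formal schemes over $\Z_p^{\rm cyc}$, and let $\CF$ be a
locally finite free prismatic crystal on $\fX$. Let $S_\eta$ be affinoid perfectoid with a morphism
$\Spf S\to\fY$, and let $\fU$ be an affine \'etale over $\fX\times_\fY\Spf S$ admitting a framing. Then
\[
R\Gamma((\fU/A_{\inf}(S))_\prism,\CF)\cong\Le R\Gamma_v(U,\bM(\CF)),
\]
functorially in $(S,\fU)$. If $S_\eta$ is s.t.d., the same holds for every crystal of finite Tor
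dimension, with $\Le\CF$ on the left.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:local} with the proof of Corollary \ref{cor:main}, which took place on $\fU$.
\end{proof}

Being an isomorphism of presheaves, this may be sheafified in any topology on the pairs $(S,\fU)$.
On the fiber product of topoi used in \cite{GK}, it gives the analogue with coefficients of
\cite[Theorem 6.28]{GK}.

\begin{remark}\label{rem:compat}
Let $\CF$ be locally finite free.

(1) In the settings of \cite{Ts} and \cite{GK}, the completed pro-\'etale cohomology of $\bM(\CF)$ on $U$
equals its $v$-cohomology. Indeed, both are computed on the \v Cech nerve of $U_\infty\to U$. On its terms
$\bM(\CF)/(p,\mu)$ is a direct summand of a finite free $\CO^{\flat+}/t$-module, and the \'etale, pro-\'etale and
$v$-cohomology of $\CO^{\flat+}/t$ agree by (V2).

(2) The isomorphism $Ru_*\CF\cong A\Omega_\fX(\bM(\CF))$ is compatible with the $\varphi$-semilinear map
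$\CF\to\varphi^*\CF$. Indeed, each of $\CF(B)$, $\Psi(\CF^B)$ and $\Psi(\CF)$ is a coconnective complex $K$ with
$\txi$-torsion free $H^0$. For such $K$ there is a natural map $L\eta_{\varphi(\mu)}K=L\eta_{\txi}\Le K\to\Le K$
\cite[Lemmas 6.10, 6.11]{BMS}. So Frobenius acts on the whole diagram \eqref{eq:zigzag}, with $\CA$ omitted.
\end{remark}

\begin{example}\label{ex:sharp}
(1) The functor $\Le$ is needed on the prismatic side. For $\CF=\CO/\mu$, we have $A\Omega_\fX(\bM(\CF))=0$,
while $Ru_*\CF=(Ru_*\CO)/\mu$ is nonzero if $\fX$ is nonempty.

(2) The algebra $\CA$ is needed, even for a $\mu$-torsion free perfect crystal. Let $S=\Z_p^{\rm cyc}$, let
$\fX=\Spf S$ with its Zariski site, and let $\CF=\CO/[t]$. We show that
\[
\Le(A/[t])\longrightarrow\Le(\CA/[t])=A\Omega_\fX(\bM(\CF))
\]
is not surjective on $H^0$.

Let $C$ be a completed algebraic closure of $\Q_p^{\rm cyc}$, and put $A'=W(\CO_C^\flat)$. The ring $A'/\mu$ embeds
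into $W(\CO_C)$ \cite[Lemma 3.23]{BMS}, so $[t]$ is a nonzerodivisor on it. Hence $A'/[t]$ is $\mu$-torsion
free, and so is its submodule $H^0(\CA/[t])$. As $[t]$ kills $H^1(\CA)$, we have an exact sequence
\[
0\to A/[t]\to H^0(\CA/[t])\to H^1(\CA)\to0 .
\]
By \eqref{eq:etaH}, the cokernel in question is $H^1(\CA)$. If it were zero, the sequence
$0\to\Z_p\to\bA\xrightarrow{\varphi-1}\bA\to0$ would give $H^1(S_\eta,\Z_p)=A/(\varphi-1)A=\Z_p$. But
$\Q_p^{\rm cyc}$ has two independent $\Z_p$-extensions: the unramified one, and the one generated by the
$p$-power roots of $p$.
\end{example}

\end{document}
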